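\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Absence of Excited States of the Dirac Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Dirac particle of mass $m\neq0$ coupled to the quantized radiation field at fixed total momentum $p$.
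Without coupling, the fiber Hamiltonian $H(p)$ has the embedded eigenvalue $+\sqrt{p^2+m^2}$.
We prove that the interaction destroys it, for every coupling constant $q\neq0$ and every $p$.
More generally, the lowest energy is the only possible eigenvalue of $H(p)$, apart from one explicit negative number at $p=0$ which we do not exclude.
The cutoff function is assumed to be spherically symmetric and to have no zeros away from the origin.
No infrared regularization and no smallness condition is needed.
\end{abstract}
\maketitle

\section{Introduction}

A Dirac particle minimally coupled to the quantized radiation field has a conserved total momentum. At total momentum $p\in\R^3$ it is described by the Hamiltonian
\begin{equation}\label{Hp}
 H(p)=\alpha\cdot(p-P_f-qA)+m\beta+H_f
\end{equation}
on $\C^4\otimes\cF$. Here $\cF$ is the photon Fock space, $H_f$ and $P_f$ are the energy and momentum of the photons, and $A$ is the vector potential at the origin, with an ultraviolet cutoff. This system is called the \emph{Dirac polaron}. Its mathematical study goes back to A.~Arai \cite{Ar1,Ar2}; see also \cite{FU} for the self-adjointness of the underlying Dirac--Maxwell Hamiltonian. I.~Sasaki proved that
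\[
 E(p):=\inf\sigma(H(p))
\]
is finite \cite{Sa1}, and that it is an eigenvalue under an infrared condition and a binding condition \cite{Sa2}.

For $q=0$ the eigenvalues of $H(p)$ are $\pm\sqrt{p^2+m^2}$. The upper one describes an ordinary free electron, and it is embedded in the continuous spectrum. Since the work of Oppenheimer \cite{Op} and Dirac \cite{Di} in 1930, one expects such an electron to radiate and fall into a state of negative energy. A proof was left as an open problem in \cite[Section 4]{Sa2}. To our knowledge none has been given, even for small $q$.

The usual perturbative approach to embedded eigenvalues (e.g.\ \cite{BFS}) meets two obstacles. First, energy and momentum conservation forbid the emission of a single photon, so the Fermi golden rule gives zero at order $q^2$. Second, $\alpha\cdot A$ is not bounded relative to the uncoupled Hamiltonian, and $H(p)$ does not control $H_f$: a particle of negative energy can travel together with an arbitrarily energetic beam of photons.

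In this paper we solve the problem for all $q\neq0$, and we also exclude the other excited eigenvalues. For $m\neq0$ and a cutoff function without zeros, we prove
\begin{equation}\label{main}
 \sigma_{\rm p}(H(p))\subset\{E(p)\}\qquad(p\neq0).
\end{equation}
For $p=0$ the same holds with one possible negative exception. The closest results we know for other translation invariant models are of a different kind. Chen, Faupin, Fr\"ohlich and Sigal \cite{CFFS} proved absolute continuity above the lowest energy for a non-relativistic electron, at weak coupling and small momentum. Mitrouskas \cite{Mi} excluded excited discrete eigenvalues of the weakly coupled Fr\"ohlich polaron. Hasler and Herbst \cite{HH} excluded ground states by means of the infrared singularity, which plays no role here.

Our starting point is the identity
\[
 H(p-\omega n)+\omega=H(p)+\omega(1-\alpha\cdot n),\qquad |n|=1,
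\]
in which $1-\alpha\cdot n\geq0$, because a Dirac particle cannot outrun light. It makes the photon frequency $\omega$ the spectral parameter of a symmetric operator. In Section \ref{s4} we deduce that the photon wave functions of any eigenvector, divided by the form factor, are analytic in each frequency. At high energy (Section \ref{s5}) we let two almost parallel photons become very hard. In the limit, one half of the eigenvector turns out to have no spectral weight near the bottom of an explicitly solvable Hamiltonian, and analyticity then forces it to vanish. At low energy (Section \ref{s6}) we use a crossing argument to build a reducing subspace on which the eigenvalue is the lowest energy, and we show that this subspace is the whole space.

Several ingredients come from elsewhere. The splitting of the spinor along a null direction is that of light-front quantization \cite{KS}. The passage from soft photons to all photons is modelled on the Reeh--Schlieder theorem \cite{RSch}. Analytic continuation of eigenfunctions was used to exclude positive eigenvalues of Schr\"odinger operators in \cite{Si}.

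There are three appendices. Appendix A treats inverses on a scale of spaces, and Appendix B contains two lemmas on analytic functions. In Appendix C we bound $E(p)$ from below for large $p$ and prove a Green formula.

\section{Definitions of the Model}

Let $\cF$ be the boson Fock space over $\mathfrak h=L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$, and let $\cH=\C^4\otimes\cF$. Inner products are antilinear in the first entry. We put
\[
 H_f=d\Gamma(|k|),\qquad P_f=d\Gamma(k),\qquad \varphi(f)=a(f)+a(f)^*.
\]
The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute with each other and have square $1$. We choose real polarization vectors $e^{(1)}(k),e^{(2)}(k)$ which depend only on $\hat k=k/|k|$. The spectrum does not depend on this choice \cite[Appendix A]{Sa2}. The cutoff function $\hat\rho$ is subject to the following condition.
\begin{itemize}
\item[(W)] $\hat\rho$ is spherically symmetric, continuous and strictly positive on $\R^3\setminus\{0\}$, and $|k|^j\hat\rho\in L^2(\R^3)$ for all integers $j\geq-1$.
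\end{itemize}
We set
\[
 \gamma(|k|)=\frac{q\hat\rho(k)}{\sqrt{2|k|}},\qquad qA_j=\varphi(\gamma e_j),\qquad \pi=p-P_f-qA,
\]
where $e_j(k,\mu)$ is the $j$-th component of $e^{(\mu)}(k)$. Then $H(p)$ is defined by \eqref{Hp}. The constant
\begin{equation}\label{Delta}
 \Delta:=\int\frac{\gamma^2}{|k|}\,dk=\frac{q^2}{2}\int\frac{\hat\rho(k)^2}{|k|^2}\,dk
\end{equation}
will turn out to be the self-energy of a particle moving at the speed of light.

For $s\in\R$, let $\cH^s$ be the Hilbert space with norm $\|u\|_s=\|(H_f+1)^su\|$. Put $\cH^\infty=\bigcap_s\cH^s$ and $\cH^{-\infty}=\bigcup_s\cH^s$, and define $\cF^s$, $\cF^{\pm\infty}$ in the same way. The operators $H_f$, $P_{f,j}$, $A_j$ map $\cH^s$ into $\cH^{s-1}$, and equations involving them are read in $\cH^{-\infty}$. By Nelson's commutator theorem \cite[Section X.5]{RS}, every symmetric linear combination of $1,H_f,P_{f,j},A_j$ with constant matrix coefficients is essentially self-adjoint on $\cH^\infty$. We denote its closure by the same letter.

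The pointwise annihilation operators $a_\mu(k)$ are defined for a.e.\ $k$ by their action on wave functions. They satisfy
\begin{equation}\label{ak}
 \sum_\mu\int|k|\,\big\|(H_f+|k|+1)^{s-1/2}a_\mu(k)u\big\|^2dk\leq\|u\|_s^2 .
\end{equation}
For a real unit vector $e\perp k$ we write $a_e(k)=\sum_\mu(e\cdot e^{(\mu)}(k))\,a_\mu(k)$. Finally,
\[
 \cC:=\C\setminus(-\infty,0].
\]

\section{Absence of Excited Eigenvalues}

Throughout Sections 3--6 we assume (W), $m\neq0$ and $q\neq0$. Our main result is the following.

\begin{thm}\label{T1}
Let $p\in\R^3$.
\begin{enumerate}
\item Every eigenvalue of $H(p)$ is at most $-|p|-\Delta$. In particular, $H(p)$ has no non-negative eigenvalue.
\item If $p\neq0$, then $H(p)$ has no eigenvalue other than, possibly, $E(p)$.
\item $H(0)$ has no eigenvalue other than, possibly, $E(0)$ and $-\Delta$.
\end{enumerate}
\end{thm}

It is an immediate consequence of the next two theorems, which are proved in Sections \ref{s5} and \ref{s6}.

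\begin{thm}\label{T2}
$H(p)$ has no eigenvalue $E$ with $E>-|p|-\Delta$.
\end{thm}

\begin{thm}\label{T3}
$H(p)$ has no eigenvalue $E$ with $E(p)<E<|p|-\Delta$.
\end{thm}

Thus the electron of positive energy is unstable, however weak the coupling.

\begin{cor}
Let $u\in\C^4$ be a unit vector with $(\alpha\cdot p+m\beta)u=\sqrt{p^2+m^2}\,u$, and let $\Phi=u\otimes\Omega$. Then
\[
 \lim_{T\to\infty}\frac1T\int_0^T|\ip{\Phi}{e^{-itH(p)}\Phi}|^2dt
 \leq\Big(\frac{q^2}{p^2+m^2}\int\frac{\hat\rho(k)^2}{|k|}\,dk\Big)^2 .
\]
For $q=0$, by contrast, the left hand side equals $1$.
\end{cor}

\begin{proof}
We have $\|(H(p)-\sqrt{p^2+m^2})\Phi\|^2=2\int\gamma^2dk$, and all eigenvalues are negative. By Chebyshev's inequality, the point part of the spectral measure of $\Phi$ has mass at most $2\int\gamma^2dk/(p^2+m^2)$. Now apply Wiener's theorem.
\end{proof}

\begin{rem}
Condition (W) holds for a Gaussian, which is infrared singular, and for $\hat\rho=|k|e^{-|k|}$. In the second case $E(p)$ is an eigenvalue when $|m|$ is large \cite[Section 4]{Sa2}. Then \eqref{main} is an equality.
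\end{rem}

\begin{rem}
We do not treat $m=0$, or cutoff functions of compact support; Section \ref{s5} uses photons of arbitrarily high frequency. We make no claim about the singular continuous spectrum. We expect that $-\Delta$ is never an eigenvalue of $H(0)$, but neither of our two arguments reaches this point.
\end{rem}

\section{The One-Photon Amplitude}\label{s4}

From now on $E$ is an eigenvalue of $H(p)$, $\psi\neq0$ is an eigenvector, and $L=H(p)-E$. For a unit vector $n$ we put
\[
 \Pi_\pm(n)=\tfrac12(1\pm\alpha\cdot n),\qquad Q_n=2\Pi_-(n).
\]
When $n$ is understood, we write $u_\pm=\Pi_\pm u$ and $\cH_\pm=\Pi_\pm\cH$. Then
\begin{gather*}
 L=X_n\Pi_++Y_n\Pi_-+D_n,\\
 X_n=H_f-E+n\cdot\pi,\quad Y_n=H_f-E-n\cdot\pi,\quad D_n=\alpha\cdot\pi_\perp+m\beta,
\end{gather*}
where $\pi_\perp$ is the part of $\pi$ orthogonal to $n$. The operators $X_n,Y_n$ act on $\cF$ alone. The operator $D_n$, like $\alpha\cdot e$ for $e\perp n$, exchanges $\cH_+$ and $\cH_-$. Since $D_n^2\geq m^2$, Lemma \ref{LA} shows that $D_n^{-1}$ is bounded on every $\cH^s$.

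The commutation relations give the pull-through formula: for $u\in\cH^{-\infty}$ and a.e.\ $k=\omega n$,
\begin{equation}\label{pull}
 a_e(k)Lu=(L+\omega Q_n)a_e(k)u-\gamma(\omega)\,\alpha\cdot e\,u .
\end{equation}
By Lemma \ref{LC2}, every $u\in\Dom(L)$ satisfies
\begin{equation}\label{apriori}
 \sum_\mu\int|k|\,\|\Pi_-(\hat k)a_\mu(k)u\|^2dk<\infty .
\end{equation}

The operator $X_n$ is a van Hove Hamiltonian (cf.\ \cite{De}). Put
\[
 \omega_n(k)=|k|-n\cdot k,\qquad f_n(k,\mu)=\gamma(|k|)\,n\cdot e^{(\mu)}(k)/\omega_n(k),
\]
so that $X_n=d\Gamma(\omega_n)-\varphi(\omega_nf_n)+n\cdot p-E$. Let $V$ be a compact subset of $\{\omega_n>0\}$, and let $W_V$ be the Weyl operator with $W_V^*a(g)W_V=a(g)+\ip{g}{1_Vf_n}$. Completing the square on $V$ gives, in the factorization $\cF=\cF_{V^c}\otimes\cF_V$,
\begin{equation}\label{vH}
 W_V^*X_nW_V=X'\otimes1+1\otimes d\Gamma(\omega_n),
\end{equation}
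where $X'$ is bounded from below.

\begin{lem}\label{L41}
$\inf\sigma(X_n)=n\cdot p-E-\Delta$, and $X_n$ has no eigenvalues.
\end{lem}

\begin{proof}
Let $\vartheta$ be the angle between $k$ and $n$. Then
\[
 \sum_\mu\omega_nf_n^2=\frac{\gamma^2}{|k|}(1+\cos\vartheta),\qquad
 \sum_\mu f_n^2=\frac{\gamma^2}{|k|^2}\,\frac{1+\cos\vartheta}{1-\cos\vartheta}.
\]
The first integrates to $\Delta$. This gives the lower bound on $X_n$ by Schwarz' inequality, and the upper bound by the trial states $W_V\Omega$. The second is not integrable. On $\cF_V\ominus\C\Omega$ the operator $d\Gamma(\omega_n)$ has continuous spectrum, so by \eqref{vH} an eigenvector has the form $w\otimes W_V\Omega$ for every $V$. Its number of photons in $V$ is then Poisson distributed with mean $\|1_Vf_n\|^2$, which is arbitrarily large. This is impossible for a fixed unit vector of $\cF$.
\end{proof}

\begin{prop}\label{P42}
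For a.e.\ $n$ and every unit vector $e\perp n$, the function $\omega\mapsto a_e(\omega n)\psi/\gamma(\omega)$ agrees a.e.\ with an analytic function $\phi=\phi_{n,e}:\cC\to\cH^{-1}$ such that
\begin{equation}\label{one}
 (L+\omega Q_n)\phi(\omega)=\alpha\cdot e\,\psi .
\end{equation}
Moreover, locally uniformly in $\lambda\in\cC$,
\begin{equation}\label{decay}
 \|\phi_-(\lambda t)\|\to0,\qquad t^{-1}\|\phi(\lambda t)\|_{-1}\to0\qquad(t\to\infty).
\end{equation}
\end{prop}

\begin{proof}
Let $\phi(\omega)=a_e(\omega n)\psi/\gamma(\omega)$. By \eqref{ak}, \eqref{pull} and \eqref{apriori}, the following holds for a.e.\ $n$: for a.e.\ $\omega>0$ we have $\phi(\omega)\in\cH^{-1/2}$ and \eqref{one}, and $\phi_-\in L^2_{\rm loc}((0,\infty);\cH)$. Fix such an $n$ and drop it from the notation.

Consider all pairs $(u_-,\xi)\in\cH_-\times\cH_-$ with $u\in\cH^{-1/2}$ and $Lu=2\xi$. By Lemma \ref{LC3}, any two such pairs satisfy $\ip{u_-}{\xi'}=\ip{\xi}{u'_-}$. The first entries are dense in $\cH_-$. Indeed, we may take $u=v-D^{-1}Xv$ with $v\in\cH_+\cap\cH^\infty$, and if $w\in\cH_-$ is orthogonal to all $D^{-1}Xv$, then $D^{-1}w\in\ker X=\{0\}$. So the pairs form the graph of a densely defined symmetric operator $M_0$. The operator $M_0\oplus(-M_0)$ has equal deficiency indices; let $\tilde M$ be a self-adjoint extension of it.

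Fix a non-exceptional $\omega_0>0$. Applying the definition of $M_0$ to $u=\phi(\omega)-\phi(\omega_0)$, we obtain
\[
 (\tilde M+\omega)\big(\phi_-(\omega)-\phi_-(\omega_0)\big)=(\omega_0-\omega)\phi_-(\omega_0)\qquad\text{for a.e. }\omega>0 .
\]
By Lemma \ref{LB2}, $\phi_-$ extends to an analytic function $\cC\to\cH_-$, and
\[
 \phi_-(\omega)=\frac{\tilde M+\omega_0}{\tilde M+\omega}\,\phi_-(\omega_0),\qquad\omega\notin\R .
\]
Hence $\|\phi_-(\lambda t)\|\leq C/|\im\lambda|$ for $t\geq1$ and bounded $\lambda$, and $\phi_-(\lambda t)\to0$ for non-real $\lambda$. Lemma \ref{LB1} gives the first limit in \eqref{decay}.

The $\Pi_-$ component of \eqref{one} reads
\[
 \phi_+(\omega)=D^{-1}\big(\alpha\cdot e\,\psi_+-(Y+2\omega)\phi_-(\omega)\big).
\]
This extends $\phi_+$ analytically in $\cH^{-1}$ and gives the second limit. Equation \eqref{one} persists on $\cC$ by analyticity.
\end{proof}

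\section{Proof of Theorem \ref{T2}}\label{s5}

We first pass from one photon to two. The next lemma is an instance of the separate analyticity theorem (cf.\ \cite{Br}).

\begin{lem}\label{L51}
For a.e.\ pair of unit vectors $(n,\nu)$, and a unit vector $e\perp n,\nu$, there is a real analytic function $\Psi:(0,\infty)^2\to\cH^{-3/2}$ such that
\begin{equation}\label{two}
 (L+\omega Q_n+\omega'Q_\nu)\Psi(\omega,\omega')=\alpha\cdot e\,\big(\phi_{n,e}(\omega)+\phi_{\nu,e}(\omega')\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pull}, the function $\Psi=a_e(\omega'\nu)a_e(\omega n)\psi/(\gamma(\omega)\gamma(\omega'))$ solves \eqref{two} a.e. By linearity it suffices to prove analyticity with $a_{\mu'}(\omega'\nu)a_\mu(\omega n)$ in the numerator.

Fix compact intervals $I,I'\subset(0,\infty)$. Let $c_{jl}(n,\nu)$ be the coefficients of $\Psi$ in the products of normalized Legendre polynomials of $I$ and $I'$. By Proposition \ref{P42} and \eqref{ak}, for a.e.\ $n$ the function $\Psi$ is analytic in $\omega\in\cC$ with values in $L^2(I'\times S^2;\cH^{-3/2})$. Therefore
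\[
 \int\sum_{j,l}r^{2j}\|c_{jl}(n,\nu)\|_{-3/2}^2\,d\nu<\infty
\]
for some $r>1$. Since annihilation operators commute, the same is true with $(j,\nu)$ and $(l,n)$ exchanged. So for a.e.\ $(n,\nu)$ we have $\|c_{jl}\|_{-3/2}\leq Cr^{-(j+l)/2}$, and the Legendre series converges in a complex neighbourhood of $I\times I'$. Countably many such rectangles exhaust $(0,\infty)^2$.
\end{proof}

We say that a function of $\lambda\in\C\setminus\R$ \emph{continues} in $\cH^s$ if it extends to an analytic function $\cC\to\cH^s$. In the next two proofs, $o(1)$ denotes a vector whose norm is at most $\varepsilon|\im\lambda|^{-N}$ on each compact subset of $\cC$, where $N$ is fixed and $\varepsilon\to0$ in the limit considered. By Lemma \ref{LB1}, if $g+o(1)$ continues for each value of the parameter, and $g$ obeys a bound $C|\im\lambda|^{-N}$, then $g$ continues.

\begin{lem}\label{L52}
For a.e.\ $n$, every unit vector $\nu\neq\pm n$, and a unit vector $e\perp n,\nu$, the function
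\[
 \zeta_\nu(\lambda)=(X_\nu+\lambda)^{-1}\,\Pi_-(\nu)\,\phi_{n,e}\Big(\frac{\lambda}{1-n\cdot\nu}\Big)
\]
continues in $\cH^{-3}$.
\end{lem}

\begin{proof}
First let $(n,\nu)$ be as in Lemma \ref{L51}. In this proof $\pm$ refers to $\nu$. Put $\omega_1=(1-n\cdot\nu)^{-1}$ and $L_\lambda=L+\lambda\omega_1Q_n$. For $t\geq\omega_1$,
\[
 \omega_1Q_n+tQ_\nu\geq\omega_1(2-|n+\nu|)>0 .
\]
By Lemma \ref{LA}, $(L_\lambda+\lambda tQ_\nu)^{-1}$ is bounded on $\cH^{-1}$ by $C|\im\lambda|^{-3}$, uniformly in $t$, for bounded non-real $\lambda$. Define $\Psi_t(\lambda)$ by
\begin{equation}\label{Psit}
 (L_\lambda+\lambda tQ_\nu)\Psi_t(\lambda)=\alpha\cdot e\,\big(\phi_{n,e}(\lambda\omega_1)+\phi_{\nu,e}(\lambda t)\big).
\end{equation}
Near the positive axis, $\Psi(\lambda\omega_1,\lambda t)$ solves the same equation. The solution is unique for non-real $\lambda$, so $\Psi_t$ continues in $\cH^{-3/2}$.

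Now let $t\to\infty$. By \eqref{decay}, $t^{-1}\Psi_t=o(1)$ in $\cH^{-1}$. The $\Pi_-$ component of \eqref{Psit} expresses $2\lambda t\,\Pi_-\Psi_t$ through $L_\lambda\Psi_t$ and the right hand side. Hence $\Pi_-\Psi_t=o(1)$ in $\cH^{-2}$. Since $\Pi_+Q_n\Pi_+=(1-n\cdot\nu)\Pi_+$, the $\Pi_+$ component is
\[
 (X_\nu+\lambda)\Pi_+\Psi_t=\alpha\cdot e\,\Pi_-\phi_{n,e}(\lambda\omega_1)+\alpha\cdot e\,\Pi_-\phi_{\nu,e}(\lambda t)-\Pi_+L_\lambda\Pi_-\Psi_t .
\]
The last two terms are $o(1)$ in $\cH^{-3}$. By Lemma \ref{LA}, $\Pi_+\Psi_t=\alpha\cdot e\,\zeta_\nu+o(1)$, and so $\zeta_\nu$ continues.

For a.e.\ $n$ this proves the claim for a dense set of $\nu$. For non-real $\lambda$, the vector $\zeta_\nu(\lambda)\in\cH^{-3}$ is continuous in $\nu\neq\pm n$, and it is bounded locally uniformly by $C|\im\lambda|^{-N}$. Lemma \ref{LB1} gives the claim for all $\nu\neq\pm n$.
\end{proof}

We now let $\nu$ approach $n$, which makes the remaining photon hard. The only bound available for its amplitude is \eqref{decay}. This is enough, because the dangerous terms are even in the angle and can be cancelled.

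\begin{prop}\label{P53}
For a.e.\ $n$, we have $1_{(-\infty,0)}(X_n)\,\Pi_-(n)\psi=0$.
\end{prop}

\begin{proof}
Let $n$ be as in Lemma \ref{L52}. Now $\pm$ refers to $n$, and $X=X_n$. Choose an orthonormal frame $(n,u,e)$ and put
\[
 \nu_\theta=n\cos\theta+u\sin\theta,\qquad Z(\theta)=(X_{\nu_\theta}+\lambda)^{-1}\Pi_-(\nu_\theta).
\]
The vector $\phi=\phi_{n,e}(\lambda/(1-\cos\theta))$ is even in $\theta$. By Lemma \ref{L52},
\[
 g_\theta(\lambda)=\frac{Z(\theta)-Z(-\theta)}{2\theta}\,\phi
\]
continues in $\cH^{-3}$ for small $\theta>0$.

By Lemma \ref{LA}, the third derivative of $Z$ is bounded from $\cH^{-1}$ to $\cH^{-4}$ by $C|\im\lambda|^{-N}$. By \eqref{decay}, as $\theta\to0$, we have $\theta^2\phi=o(1)$ in $\cH^{-1}$ and $\phi_-=o(1)$ in $\cH$. Also
\[
 Z'(0)=-(X+\lambda)^{-1}(u\cdot\pi)(X+\lambda)^{-1}\Pi_--\tfrac12(X+\lambda)^{-1}\alpha\cdot u .
\]
Taylor's formula therefore gives, in $\cH^{-4}$,
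\[
 g_\theta=Z'(0)\phi+o(1)=-\tfrac12(\alpha\cdot u)(X+\lambda)^{-1}\phi_++o(1).
\]
The $\Pi_+$ component of \eqref{one} is $X\phi_+=\alpha\cdot e\,\psi_--D_n\phi_-$. Hence, in $\cH^{-5}$,
\[
 Xg_\theta=-\tfrac12(\alpha\cdot u)(\alpha\cdot e)(X+\lambda)^{-1}\psi_-+o(1).
\]
So $(X+\lambda)^{-1}\psi_-$ continues. For every $v\in\cH^\infty$, Stone's formula shows that the spectral measure of $X$ for the pair $(v,\psi_-)$ vanishes on $(-\infty,0)$.
\end{proof}

\begin{lem}\label{L54}
If $\inf\sigma(X_n)<0$ and $1_{(-\infty,0)}(X_n)\Pi_-(n)\psi=0$, then $\Pi_-(n)\psi=0$.
\end{lem}

\begin{proof}
Let $\chi\in\cF$ be one of the four spinor components of $\Pi_-(n)\psi$. Let $\mathfrak h_0\subset\mathfrak h$ consist of the bounded functions with compact support in $\{\omega_n>0\}$. For $g\in\mathfrak h_0$ put $b(g)=a(g)-\ip{g}{f_n}$. Write $\cF(x)$ for the range of $1_{(-\infty,x]}(X_n)$. By \eqref{vH}:
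\begin{itemize}
\item $b(g)$ maps $\cF(x)$ into itself;
\item $b(g)^*$ maps $\cF(x)$ into $\cF(x+\varepsilon)$ if $\omega_n\leq\varepsilon$ on $\operatorname{supp}g$;
\item every vector of $\cF(x)$ is an analytic vector for $\varphi(g)$.
\end{itemize}
Let $\mathcal V=\bigcup_{x<0}\cF(x)\cap\cF^\infty$. By Lemma \ref{LA} and the Helffer--Sj\"ostrand formula, smooth compactly supported functions of $X_n$ preserve $\cF^\infty$. Hence $\mathcal V\neq\{0\}$.

We claim that
\begin{equation}\label{RSclaim}
 \ip{b(g_1)^*\cdots b(g_r)^*v}{\chi}=0\qquad(v\in\mathcal V,\ g_j\in\mathfrak h_0).
\end{equation}
For $r=0$ this is the hypothesis. Suppose it holds for some $r$, and put $w=b(g_1)^*\cdots b(g_r)^*v$. There is $\varepsilon>0$ such that $b(g)^*v\in\mathcal V$ whenever $\omega_n\leq\varepsilon$ on $\operatorname{supp}g$. The $b^*$ commute with each other, so $\ip{b(g)^*w}{\chi}=0$ for all such $g$. This means that
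\[
 \gamma(|k|)^{-1}\ip{w}{(a_\mu(k)-f_n(k,\mu))\chi}
\]
vanishes for a.e.\ $k$ with $\omega_n(k)<\varepsilon$. This region contains an initial segment of every ray from the origin. On almost every ray the function is analytic in $|k|$, by Proposition \ref{P42}. So it vanishes for a.e.\ $k$, which is \eqref{RSclaim} for $r+1$.

The span of the vectors $b(g_1)^*\cdots b(g_r)^*v$ is invariant under all $\varphi(g)$, $g\in\mathfrak h_0$, and consists of analytic vectors. Its closure is thus invariant under the Weyl operators, and equals $\cF$ by irreducibility of the Fock representation. Hence $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $E>-|p|-\Delta$. By Lemma \ref{L41}, $\inf\sigma(X_n)<0$ for all $n$ in a nonempty open set. By Proposition \ref{P53} and Lemma \ref{L54}, there are two different unit vectors $n,n'$ with $Q_n\psi=Q_{n'}\psi=0$. But $Q_n+Q_{n'}\geq2-|n+n'|>0$, so $\psi=0$. This is a contradiction.
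\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s6}

In this section we suppose that $E<|p|-\Delta$, and we prove that $L\geq0$. Fix $n$ with $n\cdot p=|p|$ and take it as the third coordinate axis. We drop the index $n$ from $Q,X,Y,D,\Pi_\pm$.

By Lemma \ref{L41}, $X$ is strictly positive. We have $L+\kappa Q=H(p-\kappa n)+\kappa-E$, and $\kappa-|p-\kappa n|\to n\cdot p$ as $\kappa\to\infty$. So, by Proposition \ref{PC1}, there are $\kappa,c>0$ and a neighbourhood $U\subset S^2$ of $n$ such that
\begin{equation}\label{coer}
 L+\kappa Q_{n'}\geq c,\qquad n'\in U .
\end{equation}

Put $R(\omega)=(L+\omega Q)^{-1}$ and $\Lambda=\Pi_-R(\kappa)$. On $\cH_-$ the operator $2\Lambda$ is bounded, positive and injective. So it defines a self-adjoint operator $M$ on $\cH_-$ through
\[
 (M+\kappa)^{-1}=2\Lambda\restriction\cH_- .
\]
Suppose that $u\in\cH^{-\infty}$ and $(L+\omega Q)u=f$, with $u_-,f\in\cH$. Then, by Lemma \ref{LA},
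\begin{equation}\label{res}
 u=R(\kappa)\big(f+2(\kappa-\omega)u_-\big),\qquad\frac{M+\omega}{M+\kappa}\,u_-=\Lambda f .
\end{equation}
Conversely, these formulas construct $R(\omega)$ for non-real $\omega$ and for $\omega\geq\kappa$. They give $\|R(\omega)\|\leq C/|\im\omega|$ for bounded $\omega$. They also show that $\psi_-\neq0$ and $M\psi_-=0$. The inequality $L\geq0$ is equivalent to $\kappa Q^{1/2}R(\kappa)Q^{1/2}\leq1$, that is, to $M\geq0$. Thus our aim is to prove that
\[
 \cE:=1_{(-\infty,0)}(M)=0 .
\]

For real $\omega\to\infty$ we have
\begin{equation}\label{Rinf}
 \|R(\omega)\|\leq c^{-1},\qquad\|R(\omega)\Pi_-\|\to0,\qquad R(\omega)\to X^{-1}\Pi_+\ \text{strongly}.
\end{equation}
The first two follow from $L+\omega Q\geq c+2(\omega-\kappa)\Pi_-$. The third follows from them and from $R(\omega)Xv=v-R(\omega)Dv$ for $v\in\cH_+\cap\cH^\infty$.

Choose continuous polarization vectors $\epsilon_1(n'),\epsilon_2(n')$ on $U$ which equal the first two coordinate vectors at $n'=n$. We call $v\in\cH$ \emph{regular} if for $j=1,2$ there is a continuous function $v_j:\cC\times U\to\cH$, analytic in the first variable, such that
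\[
 a_{\epsilon_j(n')}(\omega n')v=\gamma(\omega)\,v_j(\omega,n')\qquad\text{for a.e. }(\omega,n')\in(0,\infty)\times U,
\]
and $v_j(\cdot,n)$ is bounded on $[1,\infty)$. We write $\delta_j(\omega)v=v_j(\omega,n)$. Constant matrices preserve regularity. So does $X^{-1}$, since the pull-through formula for $X$ gives
\[
 (X^{-1}v)_j(\omega,n')=\big(X+\omega(1-n\cdot n')\big)^{-1}\big(v_j(\omega,n')+n\cdot\epsilon_j(n')\,X^{-1}v\big).
\]

\begin{lem}\label{L61}
Let $z\geq0$ and $\Phi\in\Dom(L)$. If $f=(L+zQ)\Phi$ is regular, then $\Phi$ is regular, and
\begin{equation}\label{delta}
 (L+(z+\omega)Q)\,\delta_j(\omega)\Phi=\alpha_j\Phi+\delta_j(\omega)f,\qquad\omega\in\cC .
\end{equation}
\end{lem}

\begin{proof}
Put $L'=L+zQ$. By \eqref{pull}, the function $u(\omega)=a_{\epsilon_j(n')}(\omega n')\Phi/\gamma(\omega)$ satisfies a.e.
\[
 (L'+\omega Q_{n'})u(\omega)=S(\omega):=\alpha\cdot\epsilon_j(n')\,\Phi+f_j(\omega,n').
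\]
Since $L'+\kappa Q_{n'}\geq c$, the construction above applies to the pair $(L',Q_{n'})$ and gives operators $R',\Lambda',M'$. For a.e.\ $n'$, the function $w=\Pi_-(n')u$ is locally square integrable in $\cH$, by \eqref{apriori}. By \eqref{res},
\[
 (M'+\omega)(w-\Lambda'S)=(\kappa-\omega)\Lambda'S .
\]
By Lemma \ref{LB2}, $w$ extends analytically to $\cC$, and by \eqref{res} so does $u$.

For non-real $\omega$ the extension is $R'(\omega)S(\omega)$. This is continuous in $(\omega,n')$ and locally bounded by $C/|\im\omega|$. By Lemma \ref{LB1}, it extends analytically to $\cC$ for every $n'\in U$, and the extension is jointly continuous. At $n'=n$ we obtain \eqref{delta}. Boundedness on $[1,\infty)$ follows from \eqref{Rinf}.
\end{proof}

Let $\cA$ be the space of regular $v\in\cH_-$ with $\cE v=0$. By Lemma \ref{L61}, $\psi_-\in\cA$, and $\cA$ is invariant under $(M+\kappa)^{-1}$. The next lemma is the crossing argument.

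\begin{lem}\label{L62}
If $v\in\cA$, then $\Lambda\alpha_jR(\kappa)v\in\cA$, and $\cE\delta_j(\omega)v=0$ for $\omega\in\cC$.
\end{lem}

\begin{proof}
Since $\cE v=0$, the function $\Phi(z)=R(\kappa)\frac{M+\kappa}{M+z}v$ is analytic in $z\in\cC$. It solves $(L+zQ)\Phi(z)=v$. From $2c\,\Pi_-R(\kappa)^2\Pi_-\leq(M+\kappa)^{-1}$ we get
\begin{equation}\label{growth}
 \|\Phi(z)\|\leq C\sup_{x\geq0}\frac{(x+\kappa)^{1/2}}{|x+z|}\leq\frac{C|z|^{1/2}}{|\im z|},\qquad|z|\geq\kappa .
\end{equation}
For $z>0$ the vector $\Phi(z)$ is regular, by Lemma \ref{L61}. By \eqref{delta} and \eqref{res},
\begin{equation}\label{cross}
 \frac{M+z+\omega}{M+\kappa}\,\Pi_-\delta_j(\omega)\Phi(z)=S_1(z)+S_2(\omega),\qquad z>0,\ \omega\in\cC,
\end{equation}
where $S_1(z)=\Lambda\alpha_j\Phi(z)$ and $S_2(\omega)=\Lambda\delta_j(\omega)v$ are analytic on $\cC$.

Represent $M$ as multiplication by a function $x(\xi)$, and choose versions which are analytic for a.e.\ $\xi$, as in Appendix B. For a.e.\ $\xi$, equation \eqref{cross} then holds for all $\omega\in\cC$ and all rational $z>0$. If $x=x(\xi)<0$, we put $\omega=-x-z$ and obtain
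\begin{equation}\label{cross2}
 S_1(z,\xi)=-S_2(-x-z,\xi)\qquad(0<z<-x).
\end{equation}
The left hand side is analytic off $(-\infty,0]$, and the right hand side is analytic off $[-x,\infty)$. So $S_1(\cdot,\xi)$ is entire.

Apply \eqref{cauchy} with $a=0$ and $N=1$ to each of these entire functions, and take the norm in $\xi$. By \eqref{growth}, we get $\|\cE S_1(z_0)\|\leq Cr^{-1/2}$ for all large $r$. Thus $\cE S_1=0$, and then $\cE S_2=0$ by \eqref{cross2}.

The vector $S_1(\kappa)=\Lambda\alpha_jR(\kappa)v$ is regular by Lemma \ref{L61}, so it lies in $\cA$. The second claim follows because $\delta_j(\omega)v\in\cH_-$, where $\Lambda$ is injective and commutes with $\cE$.
\end{proof}

\begin{lem}\label{L63}
The orthogonal projection $\cP$ of $\cH_-$ onto the closure of $\cA$ commutes with $(M+\kappa)^{-1}$, with $X^{-1}$, and with $\Lambda\alpha_jR(\kappa)\restriction\cH_-$ for $j=1,2$.
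\end{lem}

\begin{proof}
These operators are bounded and self-adjoint, so it suffices that they preserve $\overline\cA$. Only $X^{-1}$ remains to be treated. Let $v\in\cA$, $\Phi=R(\kappa)v$ and $f=\alpha_1\Phi$. By Lemmas \ref{L61} and \ref{L62}, for $z\geq\kappa$,
\[
 w=\Pi_-R(z)f=\frac{M+\kappa}{M+z}\Lambda f\in\cA .
\]
Hence $\cE\delta_1(\omega)w=0$. By \eqref{delta} and \eqref{res}, this says that
\[
 \cE\Lambda\alpha_1\big(R(z)f+\delta_1(\omega)\Phi\big)=0,\qquad
 \delta_1(\omega)\Phi=R(\kappa+\omega)\big(f+\delta_1(\omega)v\big).
\]
Let $z,\omega\to\infty$. By \eqref{Rinf}, both $R(z)f$ and $\delta_1(\omega)\Phi$ converge to $X^{-1}\alpha_1\Phi_-$. Therefore $\cE X^{-1}\Phi_-=0$, and $X^{-1}\Phi_-\in\cA$. The vectors $\Phi_-=\frac12(M+\kappa)^{-1}v$ are dense in $\overline\cA$.
\end{proof}

It remains to show that $\cP=1$. We say that a bounded operator $B$ on $\cF$ \emph{commutes weakly} with an operator $Z$ preserving $\cF^{\infty}$ and $\cF^{-\infty}$ if $BZv=ZBv$ in $\cF^{-\infty}$ for all $v\in\cF^\infty$. These $Z$ form an algebra. If $Z$ is essentially self-adjoint on $\cF^\infty$, weak commutation implies commutation with its spectral projections.

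A direct computation gives, for $j=1,2$,
\[
 F_j:=i[X,\pi_j]=\varphi(h_j),\qquad h_j=-i\gamma\,(\omega_ne_j+k_je_3).
\]

\begin{lem}\label{L64}
A bounded operator on $\cF$ which commutes weakly with $X$, $\pi_1$ and $\pi_2$ is a scalar.
\end{lem}

\begin{proof}
Such an operator $B$ commutes with the unitary groups of $X,\pi_1,\pi_2,F_1,F_2$. Up to additive constants, conjugation by $e^{isX}$ turns $\varphi(h)$ into $\varphi(e^{is\omega_n}h)$, and conjugation by $e^{-it\pi_j}$ turns it into $\varphi(e^{itk_j}h)$. So $B$ commutes with $e^{i\varphi(h)}$ for all $h$ in the closed real span of
\[
 e^{i(s\omega_n+t_1k_1+t_2k_2)}h_j,\qquad s,t_1,t_2\in\R,\quad j=1,2 .
\]
It suffices to show that this span is $\mathfrak h$.

Let $g$ be orthogonal to it for the real inner product. The map $k\mapsto(\omega_n,k_1,k_2)$ is injective on $\{\omega_n>0\}$. Let $\tau_j$ be the image of the complex measure $\sum_\mu\bar gh_j\,dk$ under this map. The Fourier transform of $\tau_j$ has zero real part, so $\tau_j$ is minus the reflection of $\bar\tau_j$ in the origin. These two measures live on disjoint half-spaces, so $\tau_j=0$. Thus, for a.e.\ $k$, the vector $\sum_\mu\bar g(k,\mu)e^{(\mu)}(k)$ is orthogonal to
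\[
 (\omega_n,0,k_1),\qquad(0,\omega_n,k_2),\qquad k .
\]
The determinant of these three vectors is $-\omega_n^2|k|\neq0$. Hence $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $v\in\Dom(M)$ put $\hat v=2R(\kappa)(M+\kappa)v$. Then $\hat v_-=v$, and the $\Pi_+$ component of the equation for $\hat v$ gives $\hat v_+=-X^{-1}Dv$. Conversely, let $v\in\cH_-\cap\cH^\infty$. Applying $L+\kappa Q$ to $v-X^{-1}Dv$, we see that $v\in\Dom(M)$ and
\begin{equation}\label{Mform}
 2Mv=(Y-DX^{-1}D)v .
\end{equation}
For such $v$ and for $u\in\Dom(M)$,
\[
 4\ip{(M+\kappa)u}{\Lambda\alpha_jR(\kappa)(M+\kappa)v}=\ip{\hat u}{\alpha_j\hat v}=-\ip{u}{G_jv},
\]
where $G_j=\alpha_jX^{-1}D+DX^{-1}\alpha_j$. So, by Lemma \ref{L63}, $\cP$ commutes weakly with $G_1$ and $G_2$.

Let $\Sigma=-i\alpha_1\alpha_2$. It commutes with $\Pi_-$. On $\Pi_-\C^4$ it has the simple eigenvalues $\pm1$, because $\alpha_1\beta$ commutes with $\Pi_-$ and anticommutes with $\Sigma$. We accordingly write $\cH_-=\cF\oplus\cF$ and $\cP=(\cP_{ab})$. The mass terms cancel in $G_j$, and
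\begin{align*}
 G_1&=\{X^{-1},\pi_1\}+i\Sigma[X^{-1},\pi_2],\\
 G_2&=\{X^{-1},\pi_2\}-i\Sigma[X^{-1},\pi_1].
\end{align*}
With $\pi_\pm=\pi_1\pm i\pi_2$, this means
\[
 G_1+iG_2=2\operatorname{diag}(X^{-1}\pi_+,\ \pi_+X^{-1}),\qquad
 G_1-iG_2=2\operatorname{diag}(\pi_-X^{-1},\ X^{-1}\pi_-).
\]
All $\cP_{ab}$ commute with $X^{-1}$. Hence $\cP_{11}$ and $\cP_{22}$ commute weakly with $X$ and $\pi_\pm$, and they are scalars by Lemma \ref{L64}. Since $\cP$ is a projection, $\cP_{12}^*\cP_{12}=\cP_{22}-\cP_{22}^2$ is a scalar $\tau$.

The off-diagonal entry of the relation for $G_1-iG_2$ shows that $B=X^{-1}\cP_{12}$ commutes weakly with $\pi_-$. It also commutes with $X$, and hence weakly with $F_1-iF_2$. Since $ih_1$ and $ih_2$ are real, $F_1$ and $F_2$ commute strongly. So $F_1-iF_2$ has a normal closure. The space $\cF^\infty$ is a core for it and for its adjoint, being dense and invariant under both unitary groups. By Fuglede's theorem \cite{Fu}, $B$ commutes with the spectral projections of this normal operator. Therefore $B^*B=\tau X^{-2}$ commutes with those of $F_1$. But $e^{isX}F_1e^{-isX}$ is $\varphi(e^{is\omega_n}h_1)$ plus a constant, which is not $F_1$ for $s\neq0$. Hence $\tau=0$ and $\cP_{12}=0$.

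Thus $\cP$ is one of $0$, $\frac12(1\pm\Sigma)$ and $1$. It is not $0$, since $\psi_-\in\cA$. The part of \eqref{Mform} which anticommutes with $\Sigma$ is
\[
 -m\sum_{j=1}^2\alpha_j\beta\,[\pi_j,X^{-1}]=im\,X^{-1}\Big(\sum_{j=1}^2\alpha_j\beta F_j\Big)X^{-1}.
\]
This is nonzero on $\cH_-$, because $m\neq0$ and $h_1,h_2$ are linearly independent. So $M$ does not commute with $\Sigma$, and $\cP=1$. Consequently $\cE=0$ and $L\geq0$, that is, $E=E(p)$.
\end{proof}

\appendix

\section{Inverses on the Scale $\cH^s$}

\begin{lem}\label{LA}
Let $Z$ be a linear combination of $1,H_f,P_{f,j},A_j$ with constant matrix coefficients. Suppose that the closure of $Z\restriction\cH^\infty$ has a bounded inverse of norm at most $\delta^{-1}$, where $0<\delta\leq1$. Then $Z$ is a bijection of $\cH^{-\infty}$, and
\[
 \|Z^{-1}u\|_s\leq C\delta^{-2|s|-1}\|u\|_s .
\]
The constant $C$ depends on $Z$ only through a bound on the coefficients of the $A_j$.
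\end{lem}

\begin{proof}
Let $K\geq1$, $w=(H_f+K)^s$ and $f=\gamma e_j$. Then
\[
 wa(f)w^{-1}-a(f)=\sum_\mu\int f(k,\mu)\Big[\Big(1+\frac{|k|}{H_f+K}\Big)^{-s}-1\Big]a_\mu(k)\,dk .
\]
The bracket is bounded in modulus by $C|k|(1+|k|)^{|s|}(H_f+K+|k|)^{-1}$. By \eqref{ak} and Schwarz' inequality, this operator has norm at most $CK^{-1/2}$. Taking adjoints, we get the same bound for $a(f)^*$.

For $K=C\delta^{-2}$ it follows that $\|wZw^{-1}-Z\|\leq\delta/2$. So on $\cH^\infty$ the operator $wZw^{-1}$ has dense range and is bounded below by $\delta/2$. Hence $Z\cH^\infty$ is dense in $\cH^s$, and $\|u\|_s\leq2K^{|s|}\delta^{-1}\|Zu\|_s$ for $u\in\cH^\infty$. The claims follow by continuity.
\end{proof}

\section{Remarks on Analytic Functions}

Let $f$ be analytic near the disc $|z-a|\leq r$, where $a\in\R$. For $z_0$ inside the disc and any integer $N\geq0$,
\begin{equation}\label{cauchy}
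 f(z_0)=\frac1{2\pi i}\oint_{|z-a|=r}\Big(\frac{(z-a)^2-r^2}{(z_0-a)^2-r^2}\Big)^N\frac{f(z)}{z-z_0}\,dz .
\end{equation}
On the circle, $|(z-a)^2-r^2|=2r|\im z|$. So dominated convergence in \eqref{cauchy}, and in the ordinary Cauchy formula away from the real axis, proves the following.

\begin{lem}\label{LB1}
Let $f_j$ be analytic functions from $\cC$ to a Hilbert space. Suppose that on each compact set $\|f_j(z)\|\leq C|\im z|^{-N}$, with $C,N$ independent of $j$, and that $f_j(z)$ converges for every non-real $z$. Then $f_j$ converges locally uniformly on $\cC$ to an analytic function.
\end{lem}

Let $M$ be self-adjoint on a separable Hilbert space $\cK$. We may take $\cK$ to be an $L^2$ space on which $M$ is multiplication by a function $x(\xi)$. An analytic function $S:\cC\to\cK$ has a version $S(\omega,\xi)$ which is analytic in $\omega$ for a.e.\ $\xi$. Indeed, its Taylor series on countably many discs converge absolutely for a.e.\ $\xi$, and they agree on the overlaps.

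\begin{lem}\label{LB2}
Let $S:\cC\to\cK$ be analytic and $w\in L^2_{\rm loc}((0,\infty);\cK)$. Suppose that $(M+\omega)w(\omega)=S(\omega)$ for a.e.\ $\omega>0$. Then $w$ agrees a.e.\ with an analytic function on $\cC$, which equals $(M+\omega)^{-1}S(\omega)$ for non-real $\omega$.
\end{lem}

\begin{proof}
By Fubini's theorem, for a.e.\ $\xi$ the function $S(\omega,\xi)/(x(\xi)+\omega)$ is locally square integrable in $\omega>0$. So it has no pole in $\cC$. It is bounded by $|S(\omega,\xi)|/|\im\omega|$. Formula \eqref{cauchy} with $N=1$, applied for each $\xi$, represents it near any $a>0$ by a norm convergent integral in $\cK$ which is analytic in $\omega$.
\end{proof}

\section{Lower Bound on the Energy and Green's Formula}

The following proposition sharpens, for large momentum, the semi-boundedness theorem of \cite{Sa1}. The idea of comparing the squares of the Dirac operator and of the field energy is taken from there. In this appendix $m$ and $q$ are arbitrary.

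\begin{prop}\label{PC1}
Assume (W). For every $\varepsilon>0$ and all sufficiently large $|p|$,
\[
 H(p)\geq-|p|-\Delta-\varepsilon .
\]
Since $H(p)-H(p')$ is bounded, $H(p)$ is bounded from below for all $p$.
\end{prop}

\begin{proof}
Let $|p|\geq1$ and $u\in\cH^\infty$. Introduce the commuting multiplication operators
\[
 h=H_f+|p|,\qquad\eta=P_f-p,\qquad t=h-|\eta|\geq0,
\]
and write $\langle Z\rangle=\ip{u}{Zu}$. Then
\begin{equation}\label{square}
 \|(\alpha\cdot\pi+m\beta)u\|^2=\langle\eta^2\rangle+I_1+I_2,\qquad
 I_1=4\re\sum_\mu\int\gamma\,\ip{\eta\cdot e^{(\mu)}u}{a_\mu(k)u}\,dk .
\end{equation}
Here $I_2=\langle q^2A^2+m^2\rangle$ plus the expectation of the spin term, which is linear in the magnetic field. We will use
\begin{equation}\label{eta}
 \eta\cdot P_f=\eta^2+\eta\cdot p\geq\eta^2-|\eta||p| .
\end{equation}

To estimate $I_1$, put $w=|\eta+k|-\hat k\cdot(\eta+k)\geq0$. Then
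\[
 \sum_\mu(\eta\cdot e^{(\mu)})^2=w\big(|\eta+k|+\hat k\cdot(\eta+k)\big)\leq w\big(|\eta|+\hat k\cdot\eta+2|k|\big).
\]
By \eqref{eta},
\[
 \sum_\mu\int|k|\,\|w^{1/2}a_\mu(k)u\|^2dk=\langle|\eta|H_f-\eta\cdot P_f\rangle\leq\langle|\eta|t\rangle .
\]
Now use $4|\gamma|xy\leq2|k|y^2+2\gamma^2x^2/|k|$. The term $\hat k\cdot\eta$ integrates to zero by spherical symmetry, and we obtain
\begin{equation}\label{I1}
 I_1\leq\langle2|\eta|t+2\Delta|\eta|+C\rangle .
\end{equation}

To estimate $I_2$, let $|f(k,\mu)|\leq C(1+|k|)|\gamma|$ and $\varepsilon'>0$. Put
\[
 w'=\varepsilon'+b\,\frac{h-\hat k\cdot\eta}{h+|k|}\geq\varepsilon'+b\,\frac{1-\cos\vartheta}{2(1+|k|)},
\]
where $\vartheta$ is the angle between $k$ and $\eta$. By dominated convergence, we can choose $b$ independently of $p$ so that $\sum_\mu\int|f|^2/(|k|w')\,dk\leq1$. By Schwarz' inequality and \eqref{eta},
\[
 \|a(f)u\|^2\leq\sum_\mu\int|k|\,\|w'^{1/2}a_\mu(k)u\|^2dk
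 =\Big\langle\varepsilon'H_f+b\,\frac{hH_f-\eta\cdot P_f}{h}\Big\rangle\leq\langle\varepsilon'h+2bt\rangle .
\]
The quantity $I_2$ is bounded by a constant times $\|u\|^2$ plus finitely many terms $\|a(f)u\|^2$ of this kind. Hence
\[
 I_2\leq\langle\varepsilon h+t^2+C_\varepsilon\rangle .
\]
Together with \eqref{square} and \eqref{I1}, this gives
\[
 \|(\alpha\cdot\pi+m\beta)u\|^2\leq\langle h^2+(2\Delta+\varepsilon)h+C_\varepsilon\rangle\leq\|(h+\Delta+\varepsilon)u\|^2
\]
as soon as $\varepsilon|p|\geq C_\varepsilon$. Since the square root is operator monotone, $\alpha\cdot\pi+m\beta\geq-(h+\Delta+\varepsilon)$. Adding $H_f$ completes the proof.
\end{proof}

Let $T=H_f-\alpha\cdot P_f\geq0$ and $\|u\|_T^2=\ip{u}{(T+1)u}$. Let $L=H(p)-E$ with any real $E$.

\begin{lem}\label{LC2}
For $u,v\in\cH^{1/2}$,
\[
 \|u\|_T^2\leq2\ip{u}{Lu}+C\|u\|^2,\qquad|\ip{v}{[L,H_f]u}|\leq C\|v\|_T\|u\|_T .
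\]
Moreover, \eqref{apriori} holds for all $u\in\Dom(L)$.
\end{lem}

\begin{proof}
Proposition \ref{PC1} with coupling constants $\pm2q$ gives $\pm q\alpha\cdot A\leq\frac12T+C$. This implies the first inequality. The operator $i[L,H_f]=\sum_j\alpha_j\varphi(i|k|\gamma e_j)$ is conjugate under $\Gamma(i)$ to $q\alpha\cdot A$ with the cutoff function $|k|\hat\rho$. This cutoff function also satisfies (W), and $\Gamma(i)$ commutes with $T$. The second inequality follows.

For $u\in\cH^\infty$, the left hand side of \eqref{apriori} equals $\frac12\ip{u}{Tu}$. Since $\cH^\infty$ is a core for $L$, the last claim follows from the first inequality and Fatou's lemma.
\end{proof}

\begin{lem}[Green's formula]\label{LC3}
Let $J=K(H_f+K)^{-1}$. If $u,u'\in\cH^{-1/2}$ and $Lu,Lu'\in\cH$, then
\[
 \lim_{K\to\infty}\big(\ip{J^2u}{Lu'}-\ip{Lu}{J^2u'}\big)=0 .
\]
\end{lem}

\begin{proof}
We have $[L,J]=-K^{-1}J[L,H_f]J$, and $J$ is a contraction for $\|\cdot\|_T$. Since $Ju\in\cH^{1/2}$, Lemma \ref{LC2} gives
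\[
 \|Ju\|_T^2\leq2|\ip{Ju}{JLu}|+CK^{-1}\|Ju\|_T^2+C\|Ju\|^2 .
\]
So for large $K$ we have $\|Ju\|_T^2\leq C(\|Lu\|^2+\|Ju\|^2)$. For $K\geq1$ we have $K(H_f+K)^{-2}\leq(H_f+1)^{-1}$, so $K^{-1}\|Ju\|^2\to0$ by dominated convergence. Hence $K^{-1}\|Ju\|_T^2\to0$, and the same holds for $u'$. The expression in the lemma is $\ip{u}{[J^2,L]u'}$, and by Lemma \ref{LC2} it is bounded by $CK^{-1}\|Ju\|_T\|Ju'\|_T$.
\end{proof}

\end{document}
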